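# Half-Integer Curvature Term in the Surface Tension of Hard-Sphere Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface tension $\gamma$ of a hard-sphere fluid at a smooth hard wall is studied without approximation, at all activities for which the fluid is strongly mixing. This is known to include $z\sigma^3\le 2.77$, where $\sigma$ is the sphere diameter. We prove that $\gamma$ has an expansion in integer powers of the curvature through tenth order, free of logarithms. Nevertheless $\gamma$ is not analytic in the curvature. At a spherical or cylindrical substrate of radius $R$ the next term is proportional to $R^{-21/2}$. Its amplitude is an explicit constant times the five-particle distribution function of a trapezoid of spheres standing on the planar wall, and it vanishes at no positive activity. The term is absent for concave walls.

## I. Introduction

Theories of solvation, nucleation and depletion commonly expand the free energy of an interface in powers of its curvatures [1]. Dispersion forces and drying films are known to spoil this expansion [2,3]. The hard-sphere fluid at a hard wall has neither. It therefore tests whether geometry alone can produce a non-analytic term.

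The contact sum rule allows a term $R^{-2}\ln R$ in the surface tension at a sphere and a term $R^{-1}\ln R$ at a cylinder [4]. Stillinger and Cotter argued against the former [5]. Bryk, Roth, Mecke and Dietrich [2] assumed that the contact density has a convergent series in $1/R$. They found no logarithm in their density functional data and concluded that $\gamma$ appears to be analytic in the curvature.

Later work asked whether the series terminates, as morphometric thermodynamics proposes [6]. Simulations show that this is a good approximation at moderate densities [7], but it is not exact [8–10]. The exact results closest to ours are those of Urrutia [9]. He obtained curvature coefficients from the second and third cluster integrals and wrote all higher cluster integrals as power series in $1/R$. To our knowledge the existence of the expansion has not been established at any fixed positive density. Here we determine how far it exists and how it fails.

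We set $\sigma=k_BT=1$. Let $\Sigma$ be a smooth closed surface or a circular cylinder. The centers of the spheres are confined to one side of the magnified surface $L\Sigma$, which is also our dividing surface. The normal curvature of $\Sigma$ at the point $s$ in the tangent direction $\vartheta$ is $\kappa(s,\vartheta)$. It is positive where the wall bulges into the fluid. Brackets $\langle\cdot\rangle$ denote the average over $s$ and $\vartheta$.

In terms of the density $\rho(x)$ and its bulk value $\rho_b$, the adsorption and the surface tension are

$$
\Gamma=\frac1{L^2|\Sigma|}\int_{\rm fluid}dx\,[\rho(x)-\rho_b],\qquad
\gamma=-\int_0^z\frac{dz'}{z'}\,\Gamma(z') .\tag{1}
$$

For a cylinder, integrals and areas are taken per unit length. The second formula is the Gibbs adsorption equation, so $\gamma$ is the usual excess grand potential per area.

Our only input from statistical mechanics is strong spatial mixing up to an activity $z_0$:

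**(M)** *There are $C,m>0$ with the following property. Take two grand canonical states in a bounded region, with position-dependent activities at most $z_0$. Their restrictions to a set $\Lambda$ differ in total variation by at most $C|\Lambda|e^{-mr}$, where $r$ is the distance from $\Lambda$ to the set on which the activities differ.*

Extending Ref. [11], Göbel et al. [12] proved (M) below a threshold with $4\pi z/3\approx11.604$. Thus (M) holds for $z_0=2.77$. The Carnahan–Starling equation translates this into a packing fraction of about $0.18$.

Let $h$ be the height above a planar wall. The *trapezoid* $T$ consists of five centers in a vertical plane, with horizontal and vertical coordinates

$$
x_1=(-1,0),\quad x_2=(0,0),\quad x_3=(1,0),\quad
x_4=\Big(-\tfrac12,\tfrac{\sqrt3}2\Big),\quad x_5=\Big(\tfrac12,\tfrac{\sqrt3}2\Big).\tag{2}
$$

Let $\rho_T(z)$ be the contact value of the five-particle distribution function of this configuration at the planar wall. We prove the following.

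**Main result.** *If (M) holds and $0<z\le z_0$, then as $L\to\infty$*

$$
\gamma=\sum_{k=0}^{10}\frac{\gamma_k}{L^k}
-\mathcal A\,\rho_T\,\frac{\langle\kappa_+^{21/2}\rangle}{L^{21/2}}
+O\Big(\frac{\ln L}{L^{11}}\Big),\qquad
\mathcal A=\frac{2^8\,3^{11/4}\pi^2}{21!!}\approx3.77\times10^{-6},\tag{3}
$$

*where $\kappa_+=\max(\kappa,0)$ and $z^5e^{-20\pi z/3}\le\rho_T\le z^5$. For the fluid on the other side of $\Sigma$, the coefficient $\gamma_k$ is replaced by $(-1)^k\gamma_k$ and $\kappa$ by $-\kappa$.*

The mechanism has precedents. Clusters of touching spheres cause singularities of the pair distribution function [13]. Balanced stresses mark the critical points of hard-sphere configuration spaces [14], and they change the free energy of sticky clusters [15]. We use stresses of either sign and their quadratic form, as in rigidity theory [16].

In Sec. II we classify the small stresses at a planar wall. In Sec. III we show that each curvature derivative of $\Gamma$ adds at most one contact. In Sec. IV we evaluate the singularity of the tenth derivative.

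## II. Stressed Clusters

Consider finitely many points in the half-space $h\ge0$ with mutual distances at least $1$. The constraints are $g_{ij}=|x_i-x_j|^2-1\ge0$ and $g_i=h_i\ge0$. A *contact* is a constraint that vanishes. It is either a bond or a wall contact.

A *stress* is a nontrivial relation $\sum_\alpha\omega_\alpha\nabla g_\alpha=0$ among contacts, in which only contacts with $\omega_\alpha\ne0$ are counted. It describes forces along the bonds that balance vertical *loads* at the wall contacts. Every connected component of a stress is a stress.

The trapezoid carries a stress on ten contacts:

$$
\omega_{14}=\omega_{35}=\omega_{45}=1,\quad \omega_{24}=\omega_{25}=-1,\quad
\omega_{12}=\omega_{23}=-\tfrac12,\quad \omega_1=\omega_3=\sqrt3,\quad\omega_2=-2\sqrt3 .\tag{4}
$$

In this section we prove:

**(S)** *A stress without loads has more than ten bonds. A connected stress with loads and at most eleven contacts consists of the ten contacts of $T$.*

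We use three elementary facts. Two bonds at a point enclose an angle of at least $60^\circ$. Bonds do not cross. An unloaded point of a stress has at least two bonds, which are opposite if there are exactly two and coplanar if there are exactly three.

### A. Stresses without loads

Suppose there are at most ten bonds. Each corner of the convex hull has at least three bonds. We claim that its cone of outward normals has solid angle at most $2\pi/3$.

Three bonds are coplanar and span at least $120^\circ$, which proves the claim in that case. Otherwise choose four bond directions on the unit sphere. The solid angle is at most $2\pi-P$, where $P$ is the perimeter of their spherical convex hull. If they are in convex position, $P\ge4\pi/3$.

If not, one direction lies in the triangle of the other three. Move these three towards it until they are at distance $\pi/3$ from it. This does not increase $P$. A side that subtends the angle $\alpha\le\pi$ at the inner point now has length $2\arcsin[(\sqrt3/2)\sin(\alpha/2)]$. By concavity this is at least $2\alpha/3$, so again $P\ge4\pi/3$.

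The normal cones fill the solid angle $4\pi$, and the degrees sum to at most $20$. Hence there are exactly six corners, each attains the bound, and some corner has degree three. Equality at that corner forces the hull to be planar.

The hull is therefore a hexagon with angles $120^\circ$. Each corner has two bonds along the sides and one along the bisector. No bisector bond joins two corners, since the hull would then be a rhombus. This gives at least twelve bonds, a contradiction.

### B. Reduction to nodes and bars

Now consider a connected stress with $l\ge1$ loads and at most eleven contacts. Balance of force and torque gives $l\ge3$. If $l=3$, the loaded points are collinear.

If a loaded point has a single bond, that bond is vertical. Remove it and transfer the load to its upper end, and repeat as long as possible. Each load then sits at an integer height, on top of a vertical *post* of removed bonds. Let $H$ be the sum of these heights.

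Next suppress all unloaded points of degree two, and let $q$ be their number. What remains is a simple graph of $n$ straight *bars* of integer length, with total length $n+q$. It has $l$ loaded *nodes* of degree at least two and $b$ unloaded nodes of degree at least three. Thus

$$
l+n+q+H\le11,\qquad 2n\ge2l+3b .\tag{5}
$$

The following rules hold.

1. A triangle of bars is equilateral, because its angles are at least $60^\circ$. It has unit side if $q\le2$.
2. An unloaded node of degree three is coplanar with its neighbors.
3. A loaded node has a non-horizontal bar. If it has degree two, its bars span a vertical plane and neither is vertical.
4. A bar between loaded nodes is not vertical. It is horizontal unless it has length at least $2$ and an end above the wall. In particular it is horizontal if $q+H\le1$.
5. Two distinct nodes on a vertical line are not equidistant from a point of the wall, since one would lie below the wall.

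For $l=3$ the loaded nodes lie in a vertical plane $\Pi$. We call them $A,B,C$ from left to right. Their horizontal separations are at least $1$. Unloaded nodes are denoted by $O$.

### C. Enumeration

Equation (5) leaves the following cases.

**$b=0$, $l=3$.** The graph is a vertical equilateral triangle. By rules 3 and 4 and Eq. (5), its side is $2$. The height differences along its sides are integers of modulus less than $2$. But their squares must sum to $6$, which is impossible.

**$b=0$, $l\ge4$.** At least two bars are non-horizontal, so $q\ge2$ and $H\ge1$. Equation (5) forces $l=4$, $q=2$ and $H=1$. The two non-horizontal bars must cover all four nodes. They are therefore disjoint, which gives $H\ge2$.

**$b=1$, $l=3$.** The node $O$ is joined to $A,B,C$ and is coplanar with them. Some loaded node is joined to both others. We obtain a rhombus with a diagonal, made of five equal bars, which must have unit length. By rule 4 its plane is horizontal, contrary to rule 3.

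**$b=1$, $l=4$.** Here $n\ge6$ and $q+H\le1$. By rules 3 and 4, all loaded nodes are joined to $O$. The other two or three bars form a forest covering the loaded nodes, and two of these bars end in a node of degree two. Each of these two is the horizontal base of a vertical unit triangle with apex $O$. The bases have integer heights, so their midpoints coincide. They would cross.

**$b=2$, $l=4$.** Here $n=7$, $q=H=0$, and all degrees are minimal. Each loaded node needs a neighbor above the wall. By rule 2, an $O$ above the wall has at most two neighbors on it. Hence $O_1$ and $O_2$ are both above the wall, each is joined to two loaded nodes, and $O_1O_2$ is a bar. This bar is not vertical, because both heights lie in $(0,1]$.

By horizontal force balance, removing $O_1O_2$ cannot disconnect the graph. So each of the two remaining bars joins a neighbor of $O_1$ to a neighbor of $O_2$. By rule 3, everything lies in one vertical plane. Along the wall, these two bars join the first node to the second and the third to the fourth. The first node then shares its $O$ with a node at distance at least $2$, which is impossible.

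**$b=2$, $l=3$.** We first show that $O_1,O_2\in\Pi$. By force balance normal to $\Pi$, a loaded node cannot have exactly one neighbor outside $\Pi$. So if one $O$ is outside $\Pi$, both are, and they have the same loaded neighbors.

- If they have two loaded neighbors, then $O_1O_2$ is a bar and the third loaded node is joined only to the other two. Thus $n\ge7$ and $q+H\le1$, and rules 3 and 4 conflict.
- If they have three, each $O$ has a bar of length at least $2$ to $A$ or $C$. Then $n=6$, $q=2$, $H=0$, and both bars to $B$ have unit length. By rule 3, the line $O_1O_2$ is vertical, for otherwise the vertical plane through it would be $\Pi$. This violates rule 5.

The graph is therefore drawn in $\Pi$ without crossings, and $6\le n\le8$.

If $n=8$, then $q=H=0$. Each $O$ has at most two neighbors among the collinear points $A,B,C$, and $AC$ is not a bar. Hence $n\le4+1+2=7$, a contradiction.

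If $n=7$, then $q+H\le1$. There are three graphs with five vertices, seven edges and minimal degree at least two.

- Three triangles on a common bar do not fit in a plane.
- The second graph is a unit rhombus with its short diagonal, whose tips are joined through the fifth node. At each tip the new bar makes an angle of at least $90^\circ$ with the long diagonal. The two new bars cannot meet.
- The third graph is a fan of three unit triangles, which is a trapezoid. The ends of its long side have degree two and are loaded. If an end of the short side were loaded, a slanted side would be horizontal. The ends of the long side would then differ in height by $\sqrt3$, which is not an integer. So the midpoint of the long side is loaded. That side is horizontal, and $H\le1$ puts it on the wall. **This is $T$.**

If $n=6$, the degrees are $(3,3,2,2,2)$ and $q+H\le2$. One possible graph is $K_{2,3}$. In any plane drawing it encloses a loaded node, whose post would cross a bar. The other consists of a unit triangle $XO_1O_2$ and a path $O_1YZO_2$, where $X,Y,Z$ are the loaded nodes.

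Suppose $X=B$. Then $YZ$ passes above $X$ and has horizontal extent at least $2$. If its length is $2$, it is horizontal, so $H\ge2$ and $q\ge1$. If its length is $3$, then $H=0$ and it lies in the wall. Both are impossible.

Otherwise we may take $(X,Y,Z)=(A,B,C)$. Let $k$ be the horizontal extent of $YZ$. Since $|XO_2|=1$, the bar $ZO_2$ extends at least $k$ to the left. If $YZ$ is not horizontal, then $q=H=1$, $k=\sqrt3$ and $|ZO_2|=1$, a contradiction.

If $YZ$ is horizontal, the angle at $Z$ is at least $60^\circ$. So $ZO_2$ has length at least $2$ and vertical extent at least $\sqrt3$. Thus $X$ and $Z$ differ in height and $H\ge1$. This forces $|ZO_2|=2$, $k=1$ and a horizontal bar $XO_2$. The heights of $X$ and $Z$ then differ by $\sqrt3$, again impossible.

**$b=3$, $l=3$.** Here $n=8$ and $q=H=0$. No $O$ is joined to both $A$ and $C$. Each of $A,C$ has an unloaded neighbor, and has two unless it is joined to $B$. So we may assume that $AB$ is a bar.

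Suppose $BC$ is also a bar. The degrees of $A,B,C$ are at least $2,3,2$, and the degree sum $16$ leaves no excess. The three $O$'s then form a triangle, and each has one loaded neighbor. By rule 2, the figure is planar. Its two quadrilaterals are rhombi, so the neighbors of $A$ and $C$ are a distance $2$ apart. But they are joined by a unit bar.

Suppose $BC$ is not a bar. Then $A$ is joined to $B$ and $O_1$, and $C$ is joined to $O_2$ and $O_3$. By rule 3, $O_1\in\Pi$, and $C,O_2,O_3$ span a vertical plane. If $B$ were joined to both $O_2$ and $O_3$, these would also lie in the bisector plane of $BC$, contrary to rule 5.

So let $O_2$ not be joined to $B$. Its neighbors are then $C,O_1,O_3$, and rule 2 puts all nodes in $\Pi$. Two possibilities remain.

- If $O_1O_3$ is a bar, then $|O_1C|^2=3$. Since $|AC|\ge2$ and the angle at $A$ is at least $60^\circ$, this requires $|AC|=2$ and an angle of exactly $60^\circ$. Then $B,O_2,O_3$ are three points of $\Pi$ at unit distance from both $O_1$ and $C$, which is impossible.
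- Otherwise $O_1$ and $O_3$ are both joined to $B$, and $O_1BO_3O_2$ is a rhombus. The vector $O_2-O_3=O_1-B$ has direction $120^\circ$, measured from $C-A$. So $C-O_3$ has direction $60^\circ$ or $180^\circ$. As $C$ is on the wall, only $180^\circ$ is possible, and then $|BO_3|\ge2$, a contradiction.

This proves (S).

## III. Curvature Derivatives

In the estimates below, $C$ and $c$ are positive constants. They are uniform in $s\in\Sigma$, in $z\le z_0$ and in the small parameter $\epsilon$.

### A. Local formulation

Let $d$ be a smooth function with bounded derivatives, positive exactly on the fluid side of $\Sigma$, that equals the signed distance in a collar of $\Sigma$. Choose $s$ as the origin, write $x=(x_\parallel,h)$ with $h$ along the normal, and put

$$
\phi_\epsilon(x)=\frac{d(\epsilon x)}{\epsilon}=h+\frac\epsilon2\,\mathrm{II}(x_\parallel,x_\parallel)+O(\epsilon^2),\tag{6}
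$$

where $\mathrm{II}$ is the second fundamental form at $s$. For $\epsilon=1/L$, the fluid occupies $\{\phi_\epsilon\ge0\}$. For $\epsilon=-1/L$, this set is an inverted copy of the other side. From now on the wall constraints are $g_i=\phi_\epsilon(x_i)$.

The distribution function of a finite set $X$ of points is

$$
\rho_\epsilon(X)=z^{|X|}\,\psi_\epsilon(X)\prod_\alpha\theta(g_\alpha).\tag{7}
$$

The product runs over all constraints on $X$, with $\theta(0)=1$. The factor $\psi_\epsilon(X)$ is the probability that no center lies within unit distance of $X$. It is a ratio of two partition functions, and $e^{-4\pi z|X|/3}\le\psi_\epsilon\le1$. This gives the bounds on $\rho_T$.

The ratio $\psi_\epsilon(X\cup X')/\psi_\epsilon(X')$ is the same probability for $X$ with the activity switched off near $X'$. Hence (M) gives

$$
|\psi_\epsilon(X\cup X')-\psi_\epsilon(X)\psi_\epsilon(X')|\le Ce^{-c\,{\rm dist}(X,X')}\tag{8}
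$$

for sets of bounded size. It also gives uniform convergence to the infinite-volume limit, and $|\rho_\epsilon(x)-\rho_b|\le Cze^{-c\,{\rm dist}(x,\rm wall)}$ in the fluid.

We localize $\Gamma$ with a partition of unity. Let $w$ be a smooth radial bump function with unit integral over the plane $h=0$. Let $\Pi_\Sigma$ be the nearest-point projection on $\Sigma$, and let $\chi$ be an even cutoff that equals $1$ near $0$ and restricts $\epsilon x$ to the collar. Define

$$
a(x,\epsilon)=\chi(d(\epsilon x))\,\frac{w(\Pi_\Sigma(\epsilon x)/\epsilon)}{N(\Pi_\Sigma(\epsilon x),\epsilon)},\qquad
N(s',\epsilon)=\frac1{\epsilon^2}\int_\Sigma ds''\,w\Big(\frac{s'-s''}{\epsilon}\Big).
$$

Both $a$ and $\phi_\epsilon$ are smooth through $\epsilon=0$, and their derivatives grow at most polynomially in $x$. Moreover $a(x,0)=w(x_\parallel)$. On the support of $a$ we have $|x|\le C+{\rm dist}(x,\rm wall)$. By construction,

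$$
\Gamma=\langle\Gamma_s(1/L)\rangle+O(ze^{-cL}),\qquad
\Gamma_s(\epsilon)=\int dx_0\,a(x_0,\epsilon)\,[\rho_\epsilon(x_0)-\rho_b\,\theta(g_0)].\tag{9}
$$

### B. Contact integrals

A *diagram* is a set $S$ of constraints on points $x_0,x_1,\dots$. Its bonds divide the points into connected *clusters*. We require every cluster to contain a wall contact, except that $x_0$ may be an isolated point without any constraint.

Let $u_S$ be the joint cumulant of the clusters,

$$
u_S=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{\mathcal B\in\mathcal P}\rho_\epsilon(X_{\mathcal B}).
$$

Here $\mathcal P$ runs over the partitions of the set of clusters, and $X_{\mathcal B}$ consists of the points in the block $\mathcal B$. For a smooth weight $f$ we define

$$
I_S[f]=\int dx\;f\,u_S\prod_{\alpha\in S}\delta(g_\alpha).\tag{10}
$$

A configuration of diameter $D\gg1$ splits into two groups of clusters at distance at least $cD$. The cumulant would vanish if the groups were independent, so Eq. (8) gives $|u_S|\le Cze^{-cD}$. All our weights are sums of derivatives of $a(x_0,\epsilon)$ times functions of polynomial growth. The integrands therefore decay exponentially in all coordinates.

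The function $u_S$ vanishes unless every cluster, taken by itself, satisfies all hard-core and wall inequalities. We call such configurations *allowed*. Different clusters may overlap, but a linear relation among the gradients $\nabla g_\alpha$ splits into relations within single clusters. Thus (S) applies to every diagram with $|S|\le11$. In particular, a cluster has at most ten bonds, since it contains a wall contact.

Near any cluster the wall tends to its tangent plane as $\epsilon\to0$. The allowed configurations of a cluster are compact up to motions of that plane. Hence, for small $\epsilon$ and $|S|\le11$, the gradients are uniformly independent, except where ten constraints of $S$ form a nearly upright trapezoid.

**Normal form near the trapezoid.** Put $G=\sum\omega_\alpha g_\alpha$, with the coefficients (4). At $T$ and $\epsilon=0$ we have $\nabla G=0$. Let $\vartheta$ be the direction of the horizontal part of $x_3-x_1$. By Eq. (6),

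$$
\partial_\epsilon G=\lambda:=\sqrt3\,\kappa(s,\vartheta),\qquad\prod_\alpha\omega_\alpha=-\tfrac{3\sqrt3}{2}.\tag{11}
$$

As coordinates we take $\vartheta$, the horizontal position $\xi$ of $x_2$, nine coordinates in the vertical plane through $x_2$ with direction $\vartheta$, and the displacements $y_1=y_3,\ y_4,\ y_5$ normal to that plane. The polar angle $\vartheta$ contributes the Jacobian $|x_3-x_1|=2$.

The nine constraints other than $g_{45}$ can replace the nine in-plane coordinates. Their Jacobian matrix is block triangular, with determinant $1^3\cdot2^2\cdot(2\sqrt3)^2=48$. Where these nine vanish, $g_{45}=G$, and at $\epsilon=0$ the in-plane displacements are $O(y^2)$. The quadratic part of $g_{45}$ is thus

$$
\sum\omega_{ij}(y_i-y_j)^2=(y_1-y_4-y_5)^2+(y_4-y_5)^2-(y_4+y_5)^2 .
$$

This form is nondegenerate, and the three brackets have Jacobian $2$. The Morse lemma with parameters gives coordinates $U=(U_1,U_2,U_3)$ in which

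$$
g_{45}=U_1^2+U_2^2-U_3^2+t .\tag{12}
$$

Here $t$ depends smoothly on $\xi,\vartheta,\epsilon$ and the other nine constraints. Collecting the Jacobians,

$$
\prod_{\alpha\in T}\delta(g_\alpha)\,dx_1\cdots dx_5=J\,\delta(U_1^2+U_2^2-U_3^2+t)\,dU\,d\xi\,d\vartheta,\qquad J\big|_{U=0,\,\epsilon=0}=\tfrac1{48}.\tag{13}
$$

**A volume bound.** Let $|S|\le11$, and confine each point to a unit cube. Near allowed configurations,

$$
{\rm Vol}\{|g_\alpha|\le\eta_\alpha\text{ for all }\alpha\in S\}\le C\prod_{\alpha\in S}\eta_\alpha .\tag{14}
$$

Away from trapezoids this follows from independence. Near a trapezoid, an eleventh constraint can vanish only if it involves a sixth point, over which we integrate first. The bound then follows from Eq. (12), because the values of $U_1^2+U_2^2-U_3^2$ have bounded density on bounded sets.

### C. Differentiation

Let $|S|\le9$. Near the allowed configurations, let $V^S$ be the velocity field of least norm for which

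$$
v^S_\alpha:=(\partial_\epsilon+V^S\cdot\nabla)\,g_\alpha=0\qquad(\alpha\in S).\tag{15}
$$

By uniform independence, $V^S$ is smooth and has polynomially bounded derivatives. Points that occur in no constraint of $S$ stay at rest. We define $v^S_\beta$ by the same formula for $\beta\notin S$.

Changing variables along this flow keeps the $\delta$ functions in Eq. (10) fixed. Only the weight, the factors $\psi_\epsilon$ and the step functions vary. Differentiating the two partition functions in $\psi_\epsilon$ along the flow gives

$$
z^{|X|}\prod_\alpha\theta(g_\alpha)\,\frac{d\psi_\epsilon(X)}{d\epsilon}
=\sum_{i\in X}\int dx\,\delta(g_{ix})\,v^S_{ix}\,\rho_\epsilon(X\cup x)
+\int dx\,\delta(g_x)\,v^S_x\,[\rho_\epsilon(X\cup x)-\rho_\epsilon(X)\rho_\epsilon(x)].\tag{16}
$$

This is the standard contact identity in finite volume. It passes to infinite volume by Eq. (8).

In the cumulant, the first term of Eq. (16) attaches a new point to a cluster. The second adds a new cluster, consisting of one point on the wall. The derivative of a step function adds a contact among the existing points. If this contact joins two clusters, it retains exactly those partitions in which they share a block, and these form the cumulant with the two clusters merged. Hence

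$$
\frac{d}{d\epsilon}I_S[f]=I_S\big[\partial_\epsilon f+\nabla\cdot(fV^S)\big]+\sum_\beta I_{S\cup\beta}\big[f\,v^S_\beta\big].\tag{17}
$$

The sum covers all constraints $\beta\notin S$ that involve at most one new point. A bond between two resting points has $v^S_\beta=0$, so only diagrams occur.

To justify Eq. (17), replace the step functions among the existing points by smooth functions that rise from $0$ to $1$ on $[0,\eta]$. The differentiation is then elementary. The factorization across large gaps, and with it the exponential decay, is unaffected. By Eq. (14), all terms are bounded uniformly in $\eta$.

Applied to $S\cup\beta\cup\beta'$, which has at most eleven elements, Eq. (14) also shows that any further contact $\beta'$ has measure zero in $I_{S\cup\beta}$. A ball of radius $r$ around the singular point $U=0$ contributes $O(r)$. We may therefore let $\eta\to0$, and Eq. (17) holds in integrated form. In particular, $I_S[f]$ is Lipschitz in $\epsilon$, with constant $O(z)$.

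Now let $|S|=10$, and suppose that $f$ vanishes near upright trapezoids. Then $V^S$ still exists. The smoothed derivative contains at most eleven contacts, so it is uniformly bounded by Eq. (14). The smoothed integrals converge to $I_S[f]$, again by Eq. (14). Thus these integrals are also Lipschitz, with constant $O(z)$.

## IV. The Half-Integer Term

We apply Eq. (17) ten times to $\Gamma_s$, starting with $S=\emptyset$ and $V^\emptyset=0$. The subtraction in Eq. (9) is retained in the terms with $S=\emptyset$. It generates only additional smooth functions of $\epsilon$, such as $\rho_b\int a\,\delta(g_0)\,\partial_\epsilon g_0$.

Each derivative adds at most one contact. So $\Gamma_s$ and its first nine derivatives are Lipschitz. All terms of the tenth derivative are Lipschitz too, except the diagrams $S=T$ near the upright position. We isolate these with a smooth cutoff.

**The weight.** Such a diagram arises only if every derivative adds a contact. Its weight is $a(x_0,\epsilon)$ times ten factors $v^S_\beta$, summed over the orders in which the contacts can be added. Orders that do not correspond to diagrams contain a vanishing factor and may be included.

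At the upright position and $\epsilon=0$ we have $\nabla G=0$. For every proper subset $S$ of $T$ it follows that

$$
\sum_{\beta\in T\setminus S}\omega_\beta\,v^S_\beta=(\partial_\epsilon+V^S\cdot\nabla)G=\lambda .
$$

Summing first over the last contact, then over the one before it, and so on, we obtain

$$
\sum_{\rm orders}\ \prod_{k=1}^{10}v^{S_{k-1}}_{\beta_k}=\frac{\lambda^{10}}{\prod_\alpha\omega_\alpha},\qquad S_k=\{\beta_1,\dots,\beta_k\}.\tag{18}
$$

The point $x_0$ is either one of the five points or an isolated sixth point. In the latter case we integrate over it first. Summing over labeled orders counts each sequence of additions twice, because $T$ has one mirror symmetry. The total contribution is therefore

$$
\tfrac12\int dx_1\cdots dx_5\;F(X,\epsilon)\prod_{\alpha\in T}\delta(g_\alpha),\qquad X=(x_1,\dots,x_5).
$$

Here $F$ collects the weights, the cutoff and the cumulants, with the ten step functions of $T$ omitted.

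The function $F$ is Lipschitz in $(X,\epsilon)$, and both its size and its local Lipschitz constant are $O(ze^{-c|\xi|})$. Indeed, no other constraint among the five points is active, the derivatives of $\psi_\epsilon$ are given by Eq. (16), and the steps involving an isolated $x_0$ have been integrated over $x_0$.

At $U=0$ and $\epsilon=0$, use translation invariance along the wall and $\int w\,dx_\parallel=1$. This gives

$$
\int d\xi\,F=\frac{\lambda^{10}}{\prod\omega_\alpha}\Big\{5\rho_T+\int dx_0\,[\rho_0(T\cup x_0)-\rho_T\,\rho_0(x_0)]\Big\}
=\frac{\lambda^{10}}{\prod\omega_\alpha}\;z\frac{\partial\rho_T}{\partial z}.\tag{19}
$$

The last step is the usual formula for the activity derivative of a distribution function.

**The integral over the cone.** For a Lipschitz function $f$ of compact support, polar coordinates give

$$
K(t)=\int dU\,f(U)\,\delta(U_1^2+U_2^2-U_3^2+t)
=\frac12\int_{U_3^2>t}dU_3\int_0^{2\pi}d\varphi\;f(r\cos\varphi,\,r\sin\varphi,\,U_3),
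$$

where $r=\sqrt{U_3^2-t}$. The difference between $r$ and $|U_3|$ is at most $\min(|t|^{1/2},|t|/|U_3|)$, which integrates to $O(|t\ln|t||)$. For $t>0$, the interval $|U_3|<\sqrt t$ is missing from the integral. Hence

$$
K(t)=K(0)-2\pi f(0)\,t_+^{1/2}+O(|t\ln|t||).\tag{20}
$$

Trapezoids with $|\xi|>\ln^2|\epsilon|$ contribute $O(z\epsilon^2)$. For the others, $\phi_\epsilon-\phi_0$ and its derivatives are $O(\epsilon)$, with coefficients polynomial in $|\xi|$. The same holds for the changes of the Morse coordinates and of $J$. Since $\nabla G=0$, the critical value is $t=\lambda\epsilon+O(\epsilon^2)$. Therefore $t_+^{1/2}=(\lambda\epsilon)_+^{1/2}+O(\epsilon)$, even where $\lambda$ vanishes. The exponential decay of $F$ absorbs all polynomial coefficients.

Combining Eqs. (11), (13), (19) and (20), the numerical factor is

$$
\frac12\cdot\frac1{48}\cdot(-2\pi)\cdot\Big(-\frac2{3\sqrt3}\Big)\cdot2\pi=\frac{\pi^2}{36\sqrt3}.
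$$

We obtain

$$
\Gamma_s^{(10)}(\epsilon)=\Gamma_s^{(10)}(0)+\frac{\pi^2}{36\sqrt3}\;z\frac{\partial\rho_T}{\partial z}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\lambda^{10}(\lambda\epsilon)_+^{1/2}+O\big(z|\epsilon\ln|\epsilon||\big).\tag{21}
$$

Ten integrations turn $\lambda^{10}(\lambda\epsilon)_+^{1/2}$ into $(2^{10}/21!!)\,(\lambda\epsilon)_+^{21/2}$. Since $\lambda=\sqrt3\,\kappa$,

$$
\Gamma_s(\epsilon)=\sum_{k=0}^{10}\Gamma_s^{(k)}(0)\frac{\epsilon^k}{k!}
+\mathcal A\,z\frac{\partial\rho_T}{\partial z}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,(\kappa\epsilon)_+^{21/2}+O\big(z|\epsilon^{11}\ln|\epsilon||\big).\tag{22}
$$

We now average over $s$ and insert the result into Eq. (1). The integral over $z'$ converges because every term carries a factor $z'$. Taking $\epsilon=1/L$ proves Eq. (3). Taking $\epsilon=-1/L$ proves the statement about the other side of $\Sigma$.

## V. Conclusions and Summary

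We have obtained the following results for the hard-sphere fluid. They are unconditional for $z\sigma^3\le2.77$ and extend to any higher activity at which (M) holds.

1. At every smooth hard wall, the surface tension has an expansion in integer powers of the curvature through tenth order. The terms $R^{-2}\ln R$ for a sphere and $R^{-1}\ln R$ for a cylinder are absent. This proves what the data of Ref. [2] suggested about these terms, and extends it to arbitrary smooth shapes.

2. The surface tension is not analytic in the curvature. Outside a sphere of radius $R$ it contains the negative term
$$
-\mathcal A\,\rho_T\,R^{-21/2}.
$$
Outside a cylinder this term is multiplied by $\langle|\cos\vartheta|^{21}\rangle=(2/\pi)\,20!!/21!!\approx0.172$. Shifting the dividing surface by a constant changes the $\gamma_k$ but not these amplitudes.

3. The convergent series for the contact density assumed in Ref. [2] does not exist. The sum rules [4] give this density as $p+2\gamma/R+\partial_R\gamma$ for the sphere and $p+\gamma/R+\partial_R\gamma$ for the cylinder, where $p$ is the pressure. An expansion in integer powers with remainder $O(R^{-12})$ would integrate to an expansion of $\gamma$ with no $R^{-21/2}$ term. This contradicts Eq. (3).

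4. The substitution $R\to-R$ relates convex and concave walls through tenth order and fails at the next term. Inside a spherical or cylindrical cavity the half-integer term vanishes.

The exponent has a simple interpretation. The ten contacts of the trapezoid obey one linear relation, which yields nine powers of the curvature. Each of its three out-of-plane motions enters quadratically and yields another half power.

Since $\rho_T=z^5+O(z^6)$, the term is invisible in the low-order cluster integrals of Ref. [9]. It is also far too small to affect the numerical fits of Refs. [2,7]. Whether logarithms occur at order $R^{-11}$ or beyond remains open. By the method used here, this question leads to stresses with twelve or more contacts.

Short-ranged hard-core repulsion is thus sufficient to make the surface tension non-analytic in the curvature, without dispersion forces and without a wetting or drying transition.
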